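\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}{Example}

\newcommand{\sem}[1]{\llbracket #1 \rrbracket}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\name}{\operatorname{name}}
\newcommand{\apply}{\operatorname{apply}}
\newcommand{\wt}[1]{\lVert #1 \rVert}

\begin{document}

\title[Equality of grammar-compressed trees]{Equality of Grammar-Compressed Trees modulo Associativity, Commutativity and Idempotence}
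\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We test equality of unranked trees given by forest straight-line programs, where each node label may satisfy any combination of associativity, commutativity, idempotence and the collapse law $a(t)=t$. For programs of size $n$ that produce trees of size $N$, our algorithm is deterministic and takes time $n^2\log^{O(1)}(n+N)$. Polynomial time was known for associativity and commutativity, and the extension to idempotence had been left open. If no idempotent label is associative or commutative, randomized time $n\log^{O(1)}(n+N)$ suffices. In all other cases, provided that some label satisfies no law, an exponent below two would give a truly subquadratic algorithm for the orthogonal vectors problem. For associativity and commutativity alone we give a randomized test with $O(n)$ field operations. Along the way, we solve the word problem for free bands in near-linear time.
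\end{abstract}

\maketitle

\section{Introduction}

A straight-line program describes an object by an acyclic list of definitions, which can be exponentially shorter than the object itself. Algorithms for such programs should therefore avoid decompression, and the basic test case is equality. For string straight-line programs (SSLPs) equality is decidable in polynomial time; see the survey \cite{Loh12}. With a data structure for dynamic strings \cite{MSU97}, the time is even linear in the size of the programs, up to a polylogarithmic factor in the length of the strings. Equality of ordered trees reduces to the string case \cite{BLM08}.

This reduction fails once the node labels satisfy algebraic laws. Lohrey, Maneth and Peternek \cite{LMP15} gave polynomial time algorithms for isomorphism and bisimulation equivalence of unordered trees given by tree straight-line programs (TSLPs), a formalism that cannot compress nodes of large degree. Gasc\'on, Lohrey, Maneth, Reh and Sieber \cite{GLMRS} introduced forest straight-line programs (FSLPs), which compress both depth and width. Their main theorem says that equality modulo associative and commutative labels can be tested in polynomial time, with an unspecified exponent. They proposed idempotent labels as the next step. We know of no later improvement of their theorem.

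Idempotence brings two new difficulties. The shape of a normal form now depends on equality tests between subtrees, so it cannot be computed one law at a time. Moreover, the children of a node whose label is associative and idempotent form an element of a free band, that is, a free idempotent semigroup. Below, $n$ is the size of the programs, $N$ is the size of the trees, and $\Ot(\cdot)$ hides a factor $\log^{O(1)}(n+N)$. We obtain three groups of results.

\subsection{\bf Testing equality modulo associativity, commutativity and idempotence.}
Let $\cA$, $\cC$ and $\cI$ be arbitrary sets of associative, commutative and idempotent labels. We also allow a set $\cU$ of labels that satisfy $a(t)=t$. This covers the form $a(tt)=t$ of idempotence that is customary in term rewriting. Our main result (Theorem~\ref{thm:main}) gives the following bounds for testing equality, for every $\cU$.
\begin{center}
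\begin{tabular}{l|c|c}
 & deterministic & randomized\\ \hline
$\cI\cap(\cA\cup\cC)=\emptyset$ and $\cC=\emptyset$ & $\Ot(n)$ & $\Ot(n)$\\
$\cI\cap(\cA\cup\cC)=\emptyset$ and $\cC\neq\emptyset$ & $\Ot(n^2)$ & $\Ot(n)$\\
$\cI\cap(\cA\cup\cC)\neq\emptyset$ & $\Ot(n^2)$ & $\Ot(n^2)$
\end{tabular}
\end{center}
Since $\log N\in O(n)$, all these bounds are polynomial in $n$.

From \cite{LMP15,GLMRS} we take the observation that the argument of a long context soon outgrows the subtrees attached to the context. We also use the standard layered normal forms for unions of equational theories (see \cite{BaTi02}) and heavy paths \cite{SlTa83}. The new ingredient is a counting argument (Lemmas~\ref{lem:chain} and~\ref{lem:calls}): a context has only logarithmically many arguments that both need special treatment and fail to double in weight.

\subsection{\bf Multiplication in free bands.}
Green and Rees \cite{GrRe52} solved the word problem for free bands, and Siekmann and Szab\'o \cite{SiSz82} found a complete rewriting system. For words of length $N$ over $\sigma$ letters, the best bound that we know of is $O(\sigma N)$, due to Radoszewski and Rytter \cite{RaRy10}. Cirpons and Mitchell \cite{CiMi22} represent elements by transducers and multiply them at an additive cost of $O(\sigma^2)$. They ask whether the factor $\sigma$ in the word problem can be reduced or removed. We multiply in time $\Ot(\sigma)$ (Theorem~\ref{thm:band}), which is what the quadratic bound above requires. It also puts the uncompressed word problem in time $\Ot(N)$ for every alphabet (Corollary~\ref{cor:band}).

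\subsection{\bf Optimality.}
In the original setting of \cite{GLMRS}, with associativity and commutativity only, we give a randomized test with $O(n)$ operations in a field of size $O(N)$ (Theorem~\ref{thm:linear}). We also reduce the orthogonal vectors problem to every case in the last row of the table (Proposition~\ref{prop:ov}). Under the orthogonal vectors conjecture, all exponents in the randomized column are therefore optimal. In the middle row, a deterministic $\Ot(n)$ bound would derandomize the verification of matrix products (Proposition~\ref{prop:mm}). Both reductions assume one label that satisfies no law.

\section{Forest straight-line programs and dynamic strings}

\subsection{\bf Trees and forests.}
We fix a finite set $\Sigma$ of labels. A \emph{forest} is a finite sequence of trees, and a \emph{tree} has the form $a(f)$ with $a\in\Sigma$ and a forest $f$. We abbreviate $a(\eps)$ by $a$ and write $|f|$ for the number of nodes of $f$. A \emph{context} is a forest in which one leaf carries the special label $x$. Substituting $g$ for this leaf in a context $f$ gives $f\langle g\rangle$.

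An \emph{FSLP} is an acyclic system of definitions of variables. The right-hand sides are built from variables, the constants $\eps$ and $x$, and the operations $a(f)$, $fg$ and $f\langle g\rangle$. Every variable $A$ must evaluate to a forest or a context $\sem{A}$, and the program produces the forest of its start variable. Its size is the number of operations and constants in it.

\begin{theorem}[{\cite[Theorem~2]{GLMRS}}]\label{thm:nf}
In linear time one can transform an FSLP into an equivalent one that has only the following kinds of variables:
\begin{itemize}
\item \emph{forest variables}, defined by $\eps$ or $BC$, where $B,C$ are forest or tree variables;
\item \emph{tree variables}, defined by $a(B)$ with a forest or tree variable $B$, or by $B\langle C\rangle$ with a context variable $B$ and a tree variable $C$;
\item \emph{context variables}, defined by $a(BxC)$ with forest or tree variables $B,C$, or by $B\langle C\rangle$ with context variables $B,C$.
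\end{itemize}
\end{theorem}

If such a program produces a tree, we may assume that the start variable is a tree variable and that all variables are reachable from it.

\subsection{\bf Dynamic strings and ropes.}
We work on a random access machine. Throughout, $n$ is the total size of the input programs, $N\ge2$ bounds the total size of the objects they produce, and $\Ot(f)$ means $f\cdot\log^{O(1)}(n+N)$. Arithmetic on numbers with $O(\log(n+N))$ bits takes time $\Ot(1)$. Strings are kept in the following data structure of Kempa and Kociumaka.

\begin{theorem}[{\cite[Section~8 of the full version]{KeKo22}}]\label{thm:strings}
A growing collection of strings over an integer alphabet can be maintained deterministically so that each of the following operations takes time $\log^{O(1)}M$, where $M$ bounds the alphabet size and the total length of the strings:
\begin{itemize}
\item add a one-letter string, the concatenation of two stored strings, or a prefix or suffix of a stored string (the old strings are kept);
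\item read a letter, or find the length of the longest common prefix of two strings;
\item given strings $p,w$ with $|w|<2|p|$, find the occurrences of $p$ in $w$, which form an arithmetic progression.
\end{itemize}
\end{theorem}

We call the stored strings \emph{dynamic}. We always have $M\le(n+N)^{O(1)}$. Dynamic strings can be compared lexicographically in time $\Ot(1)$, so they can serve as keys in balanced search trees.

A \emph{rope} is a persistent AVL tree whose leaves spell a string. We identify a node with the factor below it. For strings of length at most $N$, a rope has height $O(\log N)$. Concatenating two ropes, or removing the first or last letter, takes $O(\log N)$ steps and creates $O(\log N)$ nodes; see \cite{Ryt03}.

\section{Multiplication in free bands}\label{sec:band}

\subsection{\bf Reduced words and blocks.}
The \emph{content} $c(w)$ of a word $w$ is the set of its letters. Let $\approx$ be the least congruence on words such that $ww\approx w$ for all $w$. The quotient is the \emph{free band} (with identity). A \emph{redex} is a word $pqp'$ with $p\neq\eps$ and $c(q)\subseteq c(p)=c(p')$ such that $q\ne\eps$ or $p=p'$. Every letter of a redex occurs in it at least twice. A word is \emph{reduced} if none of its factors is a redex.

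\begin{theorem}[\cite{SiSz82}]\label{thm:ss}
If $c(q)\subseteq c(p)=c(p')$, then $pqp'\approx pp'$. Every word $w$ is $\approx$-equivalent to exactly one reduced word, denoted by $\red(w)$.
\end{theorem}

Let $W=[l(W),r(W)]$ be a nonempty interval of positions of a word $w$, and let $c(W)$ be the content of the factor it spells. Its \emph{head} $[l(W),h(W)]$ is its shortest prefix with content $c(W)$. Its \emph{tail} $[t(W),r(W)]$ is its shortest suffix with content $c(W)$. Thus the letter at $h(W)$ occurs only once in the head, and the letter at $t(W)$ only once in the tail. The positions $l(W),h(W),t(W),r(W)$ are the \emph{marks} of $W$.

We call $W$ a \emph{block} if the letters at $l(W)-1$ and $r(W)+1$, where they exist, are not in $c(W)$. A block is \emph{split} if $h(W)<t(W)$. Its \emph{gap} is then the open real interval $(h(W),t(W))$, which need not contain a position. We use two simple facts.
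\begin{enumerate}[(B1)]
\item If blocks $W,Z$ share a position and $c(W)\subseteq c(Z)$, then $W\subseteq Z$. In particular, a block that lies properly inside another one has a smaller content.
\item Every occurrence of a redex $pqp'$ lies in a split block with the same content. Indeed, extend it to a maximal interval with this content. The head ends in or before $p$, and the tail starts in or after $p'$.
\end{enumerate}
A split block $Z$ \emph{covers} a split block $W$ if the gap of $Z$ contains the gap of $W$ and $c(W)\subseteq c(Z)$. By (B1), this implies $W\subseteq Z$.

\begin{lemma}\label{lem:pos}
Let $W$ and $Z$ be blocks with $Z\not\subseteq W$.
\begin{enumerate}[(i)]
\item We have $r(Z)<h(W)$ or $l(Z)>t(W)$ or $W\subset Z$. In the last case, $h(Z)\notin(h(W),r(W)]$ and $t(Z)\notin[l(W),t(W))$.
\item If both blocks are split, then $Z$ covers $W$ or $r(W)<h(Z)$ or $l(W)>t(Z)$.
\end{enumerate}
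\end{lemma}

\begin{proof}
(i) Suppose that $W\not\subseteq Z$. By symmetry we may assume $l(Z)<l(W)$ and $r(Z)<r(W)$. If $r(Z)\ge h(W)$, then $Z$ contains the head of $W$, and (B1) gives $W\subseteq Z$. Hence $r(Z)<h(W)$. Now suppose that $W\subset Z$. The position $h(Z)$ is the first occurrence of its letter in $Z$, whereas every position in $(h(W),r(W)]$ repeats a letter from the head of $W$. The claim on $t(Z)$ is symmetric.

(ii) If $W\not\subseteq Z$, apply (i) with the roles exchanged. If $W\subset Z$, $h(Z)\le r(W)$ and $t(Z)\ge l(W)$, then (i) gives $h(Z)\le h(W)$ and $t(Z)\ge t(W)$. So $Z$ covers $W$.
\end{proof}

For $1\le k\le|c(w)|$, the \emph{$k$-th prefix block} of $w$ is its longest prefix with $k$ distinct letters. These are exactly the blocks that start at position~$1$. \emph{Suffix blocks} are defined symmetrically. The \emph{profile} of $w$ lists the marks of all prefix and suffix blocks. It has $O(|c(w)|)$ entries, and they include the first and the last occurrence of every letter.

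\subsection{\bf Contracting a block.}
Let $W$ be a split block of $w$. Write $w=\alpha HyT\beta$, where $H$ and $T$ are the head and the tail of $W$. Let $z$ be the longest suffix of $H$ that is a prefix of $T$, and write $T=zT'$. \emph{Contracting} $W$ produces the word
\[ w'=\alpha HT'\beta . \]
Overlapping head and tail in this way also underlies the construction of shortest representatives in \cite{CiMi22}. By Theorem~\ref{thm:ss} we have $w'\approx w$. Put $d=|yz|$ and $W'=[l(W),r(W)-d]$. If $d>0$, then $W$ contains a redex. For positions outside the gap we define
\[ \pi(i)=i \ \text{ if } i\le h(W),\qquad \pi(i)=i-d\ \text{ if } i\ge t(W). \]
Note that $\pi$ is not monotone if $z\ne\eps$.

\begin{example}
The product $cababac$ of the reduced words $cab$ and $abac$ is a split block with head $cab$ and tail $bac$. It covers the split block $ababa$. Contracting it gives the reduced word $cabac$.
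\end{example}

\begin{lemma}\label{lem:contract}
With the notation above, the following holds.
\begin{enumerate}[(i)]
\item $W'$ is a block of $w'$ with head $H$ and tail $T$. If $H$ and $T$ are reduced, then so is $HT'$.
\item There is a content-preserving bijection $Z\mapsto Z'$ from the blocks $Z\not\subseteq W$ of $w$ to the blocks $Z'\not\subseteq W'$ of $w'$. The marks of $Z$ lie outside the gap of $W$, and $\pi$ maps them to the corresponding marks of $Z'$. Both blocks spell the same word unless $W\subset Z$. If $Z'$ is split, then so is $Z$.
\item $\pi$ maps the profile of $w$ to the profile of $w'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim holds because $H$ is a prefix and $T$ is a suffix of $HT'$. Consider a redex $pqp'$ in $HT'$ that lies neither in $H$ nor in $T$. It contains both $h(W')$ and $t(W')$. The letter at $h(W')$ has no earlier occurrence in $W'$, so this position lies in $p$. Symmetrically, $t(W')$ lies in $p'$. Hence $h(W')<t(W')$, which forces $z=\eps$ and $t(W')=h(W')+1$. Then $q=\eps$, and $p=p'$ is a nonempty suffix of $H$ and a prefix of $T$. This contradicts $z=\eps$.

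(ii) By Lemma~\ref{lem:pos}(i), the blocks in question are of three kinds, in $w$ as well as in $w'$. Those that end before $h(W)$ are determined by the common prefix $\alpha H$. Those that start after the first position of $T$ are determined by the common suffix $T\beta$. For these two kinds all claims are clear.

A block $Z\supset W$ spells $\alpha_1HyT\beta_1$ for a suffix $\alpha_1$ of $\alpha$ and a prefix $\beta_1$ of $\beta$. It corresponds to $\alpha_1HT'\beta_1$, which has the same content and the same neighbours. In both words the first occurrence of a letter lies in $\alpha_1H$ or in $\beta_1$, and the last occurrence lies in $\alpha_1$ or in $T\beta_1$. So $\pi$ maps marks to marks. Finally, let $t(Z)\le h(Z)$. If these positions are on the same side of the gap of $W$, then $\pi$ preserves their order. Otherwise Lemma~\ref{lem:pos}(i) gives $t(Z)<l(W)$ and $h(Z)>r(W)$, and the order is again preserved. Thus $Z'$ is not split.

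(iii) For a prefix block $Z\not\subseteq W$ use (ii), and for $Z=W$ use (i). A prefix block properly inside $W$ ends before $h(W)$ and is not affected. Suffix blocks are symmetric.
\end{proof}

\subsection{\bf Multiplying reduced words.}

\begin{theorem}\label{thm:band}
Given reduced words $u,v$ of length $O(N)$ as dynamic strings, together with their profiles, one can compute $\red(uv)$ as a dynamic string, together with its profile, in deterministic time $\Ot(|c(u)|+|c(v)|)$.
\end{theorem}

\begin{proof}
We may assume that $u$ and $v$ are nonempty.

\smallskip\noindent\emph{Step 1: blocks of $uv$.}
Let $U_i$ be the $i$-th suffix block of $u$ and $V_j$ the $j$-th prefix block of $v$, with $V_0$ empty. Let $b_1,b_2,\ldots$ be the letters of $v$ in order of first occurrence. Let $\lambda(j)$ be the least $i$ with $b_j\in c(U_i)$, or $\infty$ if there is none. We obtain $\lambda$ from the profiles by sorting.

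If $\lambda(1),\ldots,\lambda(j)\le i$, then the head of $U_iV_j$ is the head of $U_i$. Otherwise it ends at the first occurrence in $v$ of $b_{j'}$, where $j'\le j$ is maximal with $\lambda(j')>i$. Tails are symmetric. With a balanced tree for range maxima we thus get the marks of any $U_iV_j$ in time $\Ot(1)$.

The prefix blocks of $uv$ are the proper prefix blocks of $u$ and the words $uV_j$ with $j=|c(v)|$ or $\lambda(j+1)=\infty$. Suffix blocks are symmetric. This gives the profile of $uv$.

Call a block of $uv$ \emph{crossing} if it meets both $u$ and $v$. It then has the form $U_iV_j$. If it is split, its head lies in $u$ or its tail lies in $v$. In the first case its content is $c(U_i)$, so $j$ is the largest index with $\lambda(1),\ldots,\lambda(j)\le i$. Conversely, this choice of $j$ makes $U_iV_j$ a block. In the second case $j$ determines $i$ in the same way. Hence there are at most $|c(u)|+|c(v)|$ crossing split blocks, and we can list them with their marks and content sizes within the time bound.

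\smallskip\noindent\emph{Step 2: selecting blocks.}
We scan the crossing split blocks by decreasing content size. We put a block into a list $\cL$ if its gap is disjoint from the gaps of all earlier members, which we check with a search tree. By (B1) and Lemma~\ref{lem:pos}(ii), a discarded block is covered by a member. Blocks that are not crossing spell reduced words. So the following invariant holds for the current word $w=uv$.
\begin{itemize}
\item[($*$)] The members of $\cL$ are split blocks of $w$ with pairwise disjoint gaps. Every split block of $w$ that contains a redex is covered by a member.
\end{itemize}

\smallskip\noindent\emph{Step 3: contracting.}
While $\cL$ is not empty, we remove a member $W$ of minimal content size, contract it, and replace every other member $Z$ by $Z'$. We show that this preserves ($*$).

Let $Z\neq W$ be a member. Then $Z\not\subseteq W$ by (B1), and $Z$ does not cover $W$ because the gaps are disjoint. By Lemma~\ref{lem:pos}(ii),
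\begin{equation}\label{eq:side}
r(W)<h(Z)\quad\text{or}\quad l(W)>t(Z).
\end{equation}
The map $\pi$ sends positions of $W$ into $W'$. Therefore it is a translation on $[h(Z),t(Z)]$, and
\begin{equation}\label{eq:keep}
i\le h(Z)\ \Rightarrow\ \pi(i)\le h(Z'),\qquad i\ge t(Z)\ \Rightarrow\ \pi(i)\ge t(Z').
\end{equation}
So the remaining members stay split, and their gaps stay disjoint.

Next, the head $H$ of $W$ is reduced. A redex in $H$ would avoid the letter at $h(W)$, which occurs only once in $H$. By (B1) and (B2) it would lie in a split block $Y\subseteq[l(W),h(W))$. This block is not covered by $W$, and by \eqref{eq:side} it is not covered by any other member. This contradicts ($*$). The tail is reduced for the same reason. By Lemma~\ref{lem:contract}(i), $W'$ spells a reduced word.

Now take a split block of $w'$ that contains a redex. It is not inside $W'$, so it equals $Y'$ for a split block $Y\not\subseteq W$ of $w$. Either $Y$ spells the same word as $Y'$, or $W\subset Y$ and $d>0$. In both cases $Y$ contains a redex, so some member $Z$ covers it. We have $Z\neq W$ because $Y\not\subseteq W$. Since $\pi$ is a translation on $[h(Z),t(Z)]$ and contents are preserved, $Z'$ covers $Y'$. This proves ($*$) for $w'$.

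When $\cL$ is empty, ($*$) and (B2) show that the current word is reduced. Hence it is $\red(uv)$.

\smallskip\noindent\emph{Step 4: running time.}
It remains to perform each contraction in time $\Ot(1)$. We do not update marks explicitly. By \eqref{eq:side} and \eqref{eq:keep}, a position stays to the left of, inside, or to the right of the gap of a member until this member is removed. By Lemma~\ref{lem:contract}, neither a mark of a remaining member nor an entry of the profile lies in the gap that is being contracted. So such a mark, if originally at position $i$, is currently at $i$ minus the sum of the numbers $d$ of those contracted members whose gap was originally to the left of $i$. A balanced tree over the original gaps maintains these prefix sums. It supplies the marks of $W$ when they are needed, and it supplies the final profile.

To find the overlap $z$, consider each $k$ with $2^k\le\min(|H|,|T|)$. An overlap with $2^k\le|z|<2^{k+1}$ starts with an occurrence of the length-$2^k$ prefix of $T$ within the last $\min(2^{k+1}-1,|H|)$ letters of $H$. There is at most one such occurrence, since two of them would produce a square in the reduced word $H$. We find and check it with Theorem~\ref{thm:strings}. The contraction itself takes a constant number of string operations.
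\end{proof}

\begin{corollary}\label{cor:band}
For two words over $\sigma$ letters, the relation $\approx$ can be tested in deterministic time $\Ot(n\sigma)$ if they are given by SSLPs of size $n$, and in deterministic time $\Ot(N)$ if they are given explicitly and have length at most $N$.
\end{corollary}

\begin{proof}
For SSLPs, apply Theorem~\ref{thm:band} to every concatenation. For an explicit word, reduce both halves recursively and multiply the results. Since $|c(w)|\le|w|$, each of the $O(\log N)$ levels of the recursion takes time $\Ot(N)$.
\end{proof}

\section{Testing equality modulo associativity, commutativity and idempotence}

Fix arbitrary subsets $\cA,\cC,\cI,\cU\subseteq\Sigma$. Let $\equiv$ be the least congruence on trees such that, for all forests $f,g,h$ and trees $s,t$,
\begin{align}
a(f\,a(g)\,h)&\equiv a(fgh) && \text{for } a\in\cA, \tag{A}\\
a(fstg)&\equiv a(ftsg) && \text{for } a\in\cC, \tag{C}\\
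a(fttg)&\equiv a(ftg) && \text{for } a\in\cI, \tag{I}\\
a(t)&\equiv t && \text{for } a\in\cU. \tag{U}
\end{align}
The case $\cI=\cU=\emptyset$ is the one solved in \cite{GLMRS}, and (I) is the law proposed there as future work.

\begin{example}
Let $a\in\cI\cap\cU$ be neither associative nor commutative, and let $b$ satisfy no law. A program of size $O(k)$ produces the $2^k$-fold iterate of the context $a(b\,x)$. Applied to a tree $t\equiv b$, this iterate gives a tree that is equivalent to $b$. Applied to any other tree, it gives a tree all of whose equivalents have depth at least $2^k$.
\end{example}

\subsection{\bf Values.}
To every label $a$ we assign a monoid $M_a$ of words modulo a congruence. The alphabet will be the set of values defined below.
\begin{center}
\begin{tabular}{l|l|l}
label & defining relations & elements of $M_a$\\ \hline
$a\notin\cC\cup\cI$ & none & words\\
$a\in\cI\setminus(\cA\cup\cC)$ & $vv=v$ for letters $v$ & words without equal neighbours\\
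$a\in\cC\setminus\cI$ & $uv=vu$ for letters $u,v$ & multisets\\
$a\in\cC\cap\cI$ & both of the above & sets\\
$a\in(\cA\cap\cI)\setminus\cC$ & $ww=w$ for words $w$ & reduced words (free band)
\end{tabular}
\end{center}
The last column describes a representative of each $m\in M_a$, which we call \emph{the word of} $m$. For $a\in\cC$ it is unique up to order. The content $c(m)$ is well defined. We write $1$ for the identity and identify a letter with its class. The only factors of a letter are $1$ and the letter itself.

\emph{Values} are defined inductively. A value is a pair $a[m]$, with \emph{top label} $a$, where $m\in M_a$ is an element over previously defined values such that
\begin{enumerate}[(V1)]
\item if $a\in\cA$, then no letter of $m$ has top label $a$, and
\item if $a\in\cU$, then $m$ is not a single letter.
\end{enumerate}
A value $v$ \emph{merges into} $a$ if $a\in\cA$ and $v$ has top label $a$. For a value $v$ and an element $m\in M_a$ that satisfies (V1), let
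\[
\iota_a(v)=\begin{cases} m' &\text{if $v=a[m']$ and $a\in\cA$,}\\ v&\text{otherwise,}\end{cases}
\qquad
\kappa_a(m)=\begin{cases} u&\text{if $a\in\cU$ and $m$ is a letter $u$,}\\ a[m]&\text{otherwise.}\end{cases}
\]
Conditions (V1) and (V2) give
\begin{equation}\label{eq:inv}
\iota_a(\kappa_a(m))=m\ \text{ for } a\in\cA,\qquad \kappa_a(\iota_a(v))=v\ \text{ for } a\in\cU .
\end{equation}
The value of a tree is defined by
\[ \val(a(t_1\cdots t_k))=\kappa_a\bigl(\iota_a(\val(t_1))\cdots\iota_a(\val(t_k))\bigr). \]

\begin{lemma}\label{lem:val}
For all trees $s,t$ we have $s\equiv t$ if and only if $\val(s)=\val(t)$.
\end{lemma}

\begin{proof}
Having the same value is a congruence. It satisfies (A) and (U) by \eqref{eq:inv}, and (C) because $M_a$ is commutative for $a\in\cC$. It satisfies (I) because $\iota_a(v)$ is idempotent for $a\in\cI$: it is a letter if $a\notin\cA$, and all elements of $M_a$ are idempotent if $a\in\cA$.

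For the converse, put $\tau(a[m])=a(\tau(m))$, where the forest $\tau(m)$ is obtained by applying $\tau$ to each letter of the word of $m$. Every defining relation of $M_a$ can be applied to the children of an $a$-labelled node without leaving the $\equiv$-class. For the free band this follows from
\[ a(fggh)\equiv a(f\,a(g)\,a(g)\,h)\equiv a(f\,a(g)\,h)\equiv a(fgh). \]
We show $t\equiv\tau(\val(t))$ by induction. Let $t=a(t_1\cdots t_k)$, $v_i=\val(t_i)$ and $m=\iota_a(v_1)\cdots\iota_a(v_k)$. Then $t\equiv a(\tau(v_1)\cdots\tau(v_k))\equiv a(\tau(m))$, where the second step uses (A) and the relations of $M_a$. The last tree is $\tau(\kappa_a(m))$, or it is turned into this tree by (U).
\end{proof}

We define \emph{weights} by $\wt{a[m]}=1+\wt{m}$, where $\wt{m}$ is the sum of the weights of the letters in the word of $m$. In the free band, each distinct letter is counted only once. In all five monoids,
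\begin{equation}\label{eq:wt}
\sum_{v\in c(m)}\wt{v}\le\wt{m},\qquad \max(\wt{m},\wt{m'})\le\wt{mm'}\le\wt{m}+\wt{m'} .
\end{equation}
It follows by induction that $\wt{\val(t)}\le|t|$. Let $\mu(m)$ be the largest weight of a letter of $m$, with $\mu(1)=0$. A letter is the \emph{peak} of $m$ if it occurs exactly once in the word of $m$ and all other letters are lighter.

\subsection{\bf Frames and names.}
Frames describe contexts whose parameter is a child of the root. Formally, a \emph{frame} with label $a$ is a triple $F=(a,m_1,m_2)$ such that $m_1,m_2\in M_a$ satisfy (V1), $m_2=1$ if $a\in\cC$, and $m_1m_2\ne1$ if $a\in\cU$. It acts on values by
\[ F(v)=\kappa_a(m_1\,\iota_a(v)\,m_2). \]
The letters of $m_1m_2$ are its \emph{side values}, and we put $\mu(F)=\mu(m_1m_2)$. Let $\gamma(F)=1+\wt{m_1m_2}$ if $M_a$ is the free band, and $\gamma(F)=1+\wt{m_1}+\wt{m_2}$ otherwise. In both cases $\gamma(F)>\mu(F)$. A value $v$ \emph{dominates} $F$ if it does not merge into $a$ and $\wt{v}>\mu(F)$.

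The \emph{name} of a value $a[m]$ is a string that describes its heavy path. If $m$ has a peak $v$, we cut the word of $m$ as $m_1vm_2$, taking $m_2=1$ if $a\in\cC$. Then $F=(a,m_1,m_2)$ is a frame by (V1) and (V2), and we put $\name(a[m])=F\,\name(v)$. If $m$ has no peak, the name consists of the single letter $(a,m)$. A value can be recovered from its name.

\begin{lemma}\label{lem:frame}
Let $F=(a,m_1,m_2)$ be a frame and $v$ a value.
\begin{enumerate}[(i)]
\item $\wt{F(v)}\ge\wt{v}$.
\item If the top label of $F(v)$ is not $a$, then $F(v)$ is the only side value of $F$.
\item If $v$ dominates $F$, then $F(v)$ has top label $a$, name $F\,\name(v)$ and weight $\wt{v}+\gamma(F)$.
\item If $v$ does not merge into $a$ and $F$ has a side value $u\neq v$ with $\wt{u}\ge\wt{v}$, then $\wt{F(v)}\ge2\wt{v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=m_1\iota_a(v)m_2$. Suppose first that $a\in\cU$ and $m$ is a letter $u$. Then $F(v)=u$, and $u$ is the only side value because $m_1m_2\neq1$. Moreover $\iota_a(v)\in\{1,u\}$, so $v=a[1]$ or, by (V2), $v=u$. This gives (i) and (ii). In every other case $F(v)=a[m]$, and $\wt{F(v)}\ge1+\wt{\iota_a(v)}\ge\wt{v}$ by \eqref{eq:wt}.

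In (iii), $v$ is not a side value, so $F(v)=a[m_1vm_2]$. The word of $m_1vm_2$ is the concatenation of the words of its three factors. For the free band this holds because no redex contains a letter just once. So $v$ is the peak, and the claims follow. In (iv), $m$ contains the two distinct letters $u$ and $v$, and we apply \eqref{eq:wt}.
\end{proof}

A \emph{chain} is a string $X=F_1\cdots F_k$ of frames in which no two consecutive frames have the same associative label. We put
\[ X(v)=F_1(\cdots F_k(v)\cdots),\qquad \mu(X)=\max_i\mu(F_i),\qquad \gamma(X)=\sum_i\gamma(F_i). \]
The empty chain acts as the identity. For $k\geq1$, the pair $(X,v)$ is \emph{clean} if $v$ does not merge into the label of $F_k$. It is \emph{doubling} if $\wt{X(v)}\ge2\wt{v}$.

\begin{lemma}\label{lem:chain}
Let $X=F_1\cdots F_k$ be a nonempty chain with $\mu(X)\le N$.
\begin{enumerate}[(i)]
\item If $(X,v)$ is clean and $\wt{v}>\mu(X)$, then $X(v)$ has name $X\,\name(v)$ and weight $\wt{v}+\gamma(X)$.
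\item There are at most $1+\log_2N$ values $v$ with $\wt{v}\le\mu(X)$ for which $(X,v)$ is clean and not doubling.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(X,v)$ be clean, and put $v_k=v$ and $v_{j-1}=F_j(v_j)$. Suppose that $v_i$ dominates $F_i$ for all $i>j$. By Lemma~\ref{lem:frame}(iii),
\begin{equation}\label{eq:vj}
\name(v_j)=F_{j+1}\cdots F_k\,\name(v),\qquad \wt{v_j}=\wt{v}+\sum_{i>j}\gamma(F_i).
\end{equation}
If $j\geq1$, then moreover $v_j$ does not merge into the label of $F_j$. For $j=k$ this is cleanness. For $j<k$ it holds because $v_j$ has the label of $F_{j+1}$ and $X$ is a chain. Part (i) follows by induction.

Let $v$ be as in (ii). If every $v_j$ dominated $F_j$, we would get $\wt{X(v)}=\wt{v}+\gamma(X)>\wt{v}+\mu(X)\ge2\wt{v}$. So there is a largest $j$ such that $v_j$ does not dominate $F_j$, and then $\wt{v_j}\le\mu(F_j)$. Since $(X,v)$ is not doubling, parts (i) and (iv) of Lemma~\ref{lem:frame} show that all side values of $F_j$ other than $v_j$ are lighter than $v_j$. Hence $v_j$ is the unique heaviest side value of $F_j$. Thus $j$ determines $v_j$, and by \eqref{eq:vj} it determines $v$. Also by \eqref{eq:vj},
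\[ \mu(F_j)=\wt{v_j}>\sum_{i>j}\mu(F_i). \]
If $j_1>\cdots>j_q$ are indices with this property, induction gives $\mu(F_{j_q})\ge2^{q-1}$. Therefore $q\le1+\log_2N$.
\end{proof}

\subsection{\bf Computing with values.}\label{sec:records}
The algorithm \emph{registers} the values that it meets. A registered value has a number, a weight and a name. An element $m\in M_a$ over registered values is represented by a \emph{record}. It contains $\wt{m}$, $\mu(m)$, a \emph{key} that identifies $m$, and auxiliary data. The \emph{record operations} are:
\begin{itemize}
\item create the record of $1$, of a letter, or of a product of two given elements;
\item compare two keys with respect to a linear order;
\item decide whether $m$ has a peak $v$, and if so return $v$ and the keys of $m_1$ and $m_2$ from the definition of names.
\end{itemize}
Note that $m$ is a single letter exactly if it has a peak of weight $\wt{m}$.

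\begin{lemma}\label{lem:records}
Suppose that at most $\sigma$ values are registered and that all weights and word lengths are $O(N)$. A record operation takes deterministic time $\Ot(1)$ in the first two monoids of the table and $\Ot(\sigma)$ in the other three. For multisets and any $R\le(n+N)^{O(1)}$, there are also random keys with time $\Ot(1)$ per operation, such that two fixed distinct multisets get the same key with probability at most $1/R$.
\end{lemma}

\begin{proof}
In the first two monoids, the key is the word of $m$ as a dynamic string. We also store how many positions carry a letter of weight $\mu(m)$, and one such position. A product is a concatenation, preceded in the second monoid by the deletion of at most one letter. The stored numbers are updated in the obvious way, and $m_1,m_2$ are obtained by cutting at the peak.

For sets and multisets, the key is the sorted list of the letters with their multiplicities. For the free band, the key is the reduced word as a dynamic string, and we also store its profile. Products are computed by Theorem~\ref{thm:band}. The profile gives the content and the first and last occurrence of every letter, hence the weight and the peak. Factors of reduced words are reduced, so cutting at the peak gives the keys of $m_1$ and $m_2$.

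For the random keys, every registered value $v$ gets an independent uniform number $\rho(v)\in\{1,\ldots,R\}$. The key of a multiset is the sum of these numbers, with multiplicities. We also store how many letter occurrences have weight $\mu(m)$, and one such letter. Keys add under products, and removing a peak $v$ subtracts $\rho(v)$. A collision is a nontrivial linear equation in the $\rho(v)$, so it has probability at most $1/R$.
\end{proof}

The letters of names are numbered by means of a search tree on labels and keys. Names are stored as dynamic strings, and a second search tree finds a registered value from its name. Some frames will be declared \emph{input frames}. For these we keep the records of both components, and we compute $\mu$ and $\gamma$ from them. For other frames we only have keys. We use three \emph{elementary steps}.
\begin{itemize}
\item \emph{Building.} Given the record of $m$, compute $\kappa_a(m)$. If $a\in\cU$ and $m$ is a letter, we return this letter. Otherwise the peak operation gives the name of $a[m]$. We register $a[m]$ if it is new, and we store the record of $m$ with it.
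\item \emph{Prepending.} In the situation of Lemma~\ref{lem:chain}(i), given a chain $X$ of input frames as a dynamic string and given $\gamma(X)$, register $X(v)$.
\item \emph{Opening.} Given a registered value $u=a[m]$, compute a record of $m$. If $u$ has been built, the record is stored. Otherwise $\name(u)=F\,\name(v)$ for an input frame $F=(a,m_1,m_2)$. We register $v$, whose weight is $\wt{u}-\gamma(F)$, and compute $m=m_1vm_2$.
\end{itemize}
Opening is correct because of the following invariant, which all three steps preserve: every nonempty suffix of a registered name starts with an input frame or is the name of a value that has been built.

Each elementary step registers at most one value and needs $\Ot(1)$ string and record operations. With $O(1)$ elementary steps and products we can compute $\iota_a(v)$, and also $F(v)$ for an input frame $F$.

\subsection{\bf Evaluating an FSLP}
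We bring both input programs into the form of Theorem~\ref{thm:nf} and process their variables bottom-up. We compute
\begin{itemize}
\item for a tree variable $A$, the registered value $v_A=\val(\sem{A})$;
\item for a forest or tree variable $A$ with $\sem{A}=t_1\cdots t_k$ and for each $a\in\Sigma$, the record of $m_a(A)=\iota_a(\val(t_1))\cdots\iota_a(\val(t_k))$;
\item for a context variable $A$, a rope for a chain $X_A$ such that $\val(\sem{A}\langle t\rangle)=X_A(\val(t))$ for all trees $t$.
\end{itemize}
The frames of the chains $X_A$ are the input frames. Every rope node $X$ stores its dynamic string, its last frame, $\mu(X)$ and $\gamma(X)$. The rules are as follows.
\begin{enumerate}[(1)]
\item For a forest variable, $m_a(A)$ is $1$ or $m_a(B)m_a(C)$. For a tree variable, $m_a(A)=\iota_a(v_A)$.
\item If $A$ is defined by $a(B)$, then $v_A=\kappa_a(m_a(B))$.
\item Let $A$ be defined by $a(BxC)$. If $a\in\cU$ and $m_a(B)=m_a(C)=1$, then $X_A$ is empty, which is correct by \eqref{eq:inv}. Otherwise $X_A$ is the single frame $(a,m_a(B),m_a(C))$, or $(a,m_a(B)m_a(C),1)$ if $a\in\cC$.
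\item Let the context variable $A$ be defined by $B\langle C\rangle$. We concatenate $X_B$ and $X_C$. If $X_B$ ends with $(a,m_1,m_2)$ and $X_C$ starts with $(a,m_1',m_2')$ for some $a\in\cA$, we replace these two frames by $(a,m_1m_1',m_2'm_2)$. The result is a chain, and it acts correctly by \eqref{eq:inv}.
\item Let the tree variable $A$ be defined by $B\langle C\rangle$. If $X_B$ is empty, then $v_A=v_C$. Otherwise $v_A$ is the result of the \emph{initial call} $\apply(X_B,v_C)$.
\end{enumerate}
For a rope node $X$ and a registered value $v$, the procedure $\apply(X,v)$ computes $X(v)$ by the first applicable case:
\begin{enumerate}[(a)]
\item If the pair $(X,v)$ has been treated before, return the stored result.
\item If $(X,v)$ is clean and $\wt{v}>\mu(X)$, prepend $X$ to the name of $v$.
\item If $X$ is a single frame, compute $X(v)$ by elementary steps.
\item Otherwise let $Y$ and $Z$ be the left and right child of $X$, and return $\apply(Y,\apply(Z,v))$.
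\end{enumerate}
Correctness follows from Lemma~\ref{lem:chain}(i). All arguments and results of $\apply$ are values of subtrees of the input trees. All records stem from sequences of disjoint subtrees. So all weights are at most $N$, and all words, names and chains have length $O(N)$. The ropes have $K\in O(n\log N)$ nodes altogether.

\begin{lemma}\label{lem:calls}
The total number of calls of $\apply$ is $O(n\log^2N)$.
\end{lemma}

\begin{proof}
There are $O(n)$ initial calls, and by (a) each pair reaches case (d) at most once. So it suffices to count the pairs $(X,v)$ that reach (d). They fall into three classes.

\emph{Doubling pairs.} Fix an initial call and a recursion depth. The calls at this depth apply disjoint factors of the chain, one after the other. By Lemma~\ref{lem:frame}(i) the weight never decreases, so at most $\log_2N$ of these calls are doubling. There are $O(\log N)$ depths. This gives $O(n\log^2N)$ pairs.

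\emph{Clean pairs that are not doubling.} Since case (b) does not apply, $\wt{v}\le\mu(X)$. By Lemma~\ref{lem:chain}(ii) there are $O(K\log N)$ such pairs.

\emph{Pairs that are not clean.} Consider the two calls made by $(X,v)$ in case (d). The pair $(Z,v)$ is clean if and only if $(X,v)$ is. Suppose that $(Y,Z(v))$ is not clean. Then the top label of $Z(v)$ is associative and equals the label of the last frame of $Y$. Since $X$ is a chain, it differs from the label of the first frame $F$ of $Z$. By Lemma~\ref{lem:frame}(ii), $Z(v)$ is the only side value of $F$. So the pair $(Y,Z(v))$ is determined by the node $X$, and there are at most $K$ pairs of this kind. Every pair that is not clean arises from one of them, or from an initial call, by repeatedly passing to the right child while keeping the value. This gives $O((n+K)\log N)$ pairs.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cA,\cC,\cI,\cU\subseteq\Sigma$ be arbitrary. Let trees $s,t$ of total size $N$ be given by FSLPs of total size $n$. Then $s\equiv t$ can be tested
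\begin{enumerate}[(i)]
\item in deterministic time $\Ot(n^2)$, and hence in time polynomial in $n$;
\item in randomized time $\Ot(n)$ with error probability at most $1/(n+N)$, if $\cI\cap(\cA\cup\cC)=\emptyset$;
\item in deterministic time $\Ot(n)$, if $\cI\cap\cA=\emptyset$ and $\cC=\emptyset$.
\end{enumerate}
The same bounds hold if $s,t$ are given by top dags or by TSLPs for their first-child/next-sibling encodings.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:val} it suffices to evaluate both programs and to compare the values of the start variables. By Lemma~\ref{lem:calls} this takes $\Ot(n)$ elementary steps, rope operations and record operations. In particular, only $\sigma\in\Ot(n)$ values are registered. Lemma~\ref{lem:records} now gives (i). It also gives (iii), where only the first two monoids occur.

In (ii), multisets may occur as well, and we use the random keys. The run with exact keys is deterministic and creates at most $Q\in\Ot(n)$ keys. We number values and letters in order of creation. If no two distinct multisets of the exact run get the same random key, the randomized run then creates the same objects and gives the same answer. With $R=Q^2(n+N)$, this fails with probability at most $1/(n+N)$. We stop a run that exceeds the time bound.

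The two other formalisms can be translated into FSLPs in linear time \cite[Propositions~3 and~5]{GLMRS}.
\end{proof}

The size of $\Sigma$ affects the number of steps only through rule (1). So the problem remains in polynomial time if $\Sigma$ and the four subsets are part of the input.

\section{Linear time without idempotence}

For the laws of \cite{GLMRS}, a randomized test needs only as many arithmetic operations as the fingerprint test for SSLPs \cite{GKPR96}. We use a labelled variant of the tree polynomial of Liu \cite{Liu21}, together with his irreducibility argument. The point is that contexts act on this polynomial by affine maps.

\begin{theorem}\label{thm:linear}
Let $\cI=\cU=\emptyset$, and let $\mathbb{F}$ be a finite field. For trees $s,t$ of total size $N$ given by FSLPs of total size $n$, there is a randomized test for $s\equiv t$ that takes $O(n)$ steps, where a step may be an operation in $\mathbb{F}$ or the choice of a random element of $\mathbb{F}$. It always accepts if $s\equiv t$, and otherwise it accepts with probability at most $3N/|\mathbb{F}|$.
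\end{theorem}

\begin{proof}
The associative normal form of a tree is obtained by applying (A) from left to right as long as possible. An FSLP for it can be computed in linear time \cite[Lemma~10]{GLMRS}. Moreover, $s\equiv t$ holds if and only if the two normal forms are equal modulo (C) \cite[Lemma~13]{GLMRS}. So we may assume that $\cA=\emptyset$ and that the programs are as in Theorem~\ref{thm:nf}.

With a new label $\#$, define an unordered tree $e(t)$ for $t=a(t_1\cdots t_k)$ by
\[
e(t)=\begin{cases}
a(e(t_1)\cdots e(t_k))&\text{if } a\in\cC,\\
a(\#(e(t_1)\,\#(e(t_2)\cdots\#(e(t_k)\,\#)\cdots)))&\text{otherwise.}
\end{cases}
\]
For $k=0$ the second line means $a(\#)$. No $e(t_i)$ has root label $\#$. Hence $s\equiv t$ holds if and only if $e(s)$ and $e(t)$ are isomorphic. Also $|e(t)|\le3|t|$.

Take indeterminates $z$ and $y_b$ for $b\in\Sigma\cup\{\#\}$. For an unordered tree $u=b(u_1\cdots u_k)$, define a polynomial over $\mathbb{F}$ by
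\[ P(u)=y_b+z\,P(u_1)\cdots P(u_k). \]
It has total degree $|u|$ and is monic of degree $|u|$ in $z$. Modulo the prime ideal $\mathfrak{p}$ generated by the $y_b$ it equals $z^{|u|}$, and its constant term $y_b$ is not in $\mathfrak{p}^2$. By Eisenstein's criterion, $P(u)$ is irreducible. So $P(u)$ determines $b$ and, by unique factorization, the multiset of the $P(u_i)$. By induction it determines $u$ up to isomorphism. We compare $P(e(s))$ and $P(e(t))$ at a random point. The error bound follows from the Schwartz--Zippel lemma.

Write $p(t)$ for the value of $P(e(t))$ at the chosen point. For a tree variable $A$ we compute $p(\sem{A})$. For a forest or tree variable with $\sem{A}=t_1\cdots t_k$ we compute $\Pi_A=p(t_1)\cdots p(t_k)$ and the affine map $\phi_A=\phi_1\circ\cdots\circ\phi_k$, where $\phi_i(\xi)=y_\#+z\,p(t_i)\,\xi$. For a context variable we compute an affine map $\psi_A$ with $p(\sem{A}\langle t\rangle)=\psi_A(p(t))$.

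Put $\xi_0=y_\#+z$. The right-hand side $a(B)$ gives $y_a+z\Pi_B$ if $a\in\cC$, and $y_a+z\phi_B(\xi_0)$ otherwise. The right-hand side $a(BxC)$ gives
\[
\psi_A(\xi)=y_a+z\,\Pi_B\Pi_C\,\xi\quad\text{or}\quad\psi_A(\xi)=y_a+z\,\phi_B\bigl(y_\#+z\,\xi\,\phi_C(\xi_0)\bigr),
\]
respectively. All other right-hand sides require a product, a composition or an application of affine maps. Each variable therefore takes $O(1)$ steps.
\end{proof}

\section{Lower bounds}

In this section we assume that some label $b$ belongs to none of $\cA,\cC,\cI,\cU$. Let $e_1=b$ and $e_{j+1}=b(e_j)$. These trees have pairwise distinct values with top label $b$, and a program of size $O(k)$ defines $e_1,\ldots,e_k$. For $a\neq b$, Lemma~\ref{lem:val} shows that $a(f)\equiv a(g)$ holds for sequences $f,g$ of such trees if and only if $f$ and $g$ represent the same element of $M_a$. Both reductions below follow familiar patterns from fine-grained complexity, and both produce trees of polynomial size.

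The \emph{orthogonal vectors problem} asks, for $p_1,\ldots,p_k,q_1,\ldots,q_k\in\{0,1\}^d$, whether some $p_i$ is orthogonal to some $q_j$. The orthogonal vectors conjecture states that it cannot be solved in time $k^{2-\epsilon}d^{O(1)}$ for any $\epsilon>0$, even with randomization; see \cite{Wil05,CLSS26}. We do not appeal to the strong exponential time hypothesis, from which the conjecture is often derived, since refutations of the exponential time hypothesis have recently been claimed (see the account in \cite[Section~11.3]{Sen26}).

\begin{proposition}\label{prop:ov}
Let $\cI\cap(\cA\cup\cC)\ne\emptyset$ and $0<\epsilon<1$. If $\equiv$ can be tested on FSLPs in time $\Ot(n^{2-\epsilon})$, then the orthogonal vectors problem can be solved in time $(kd)^{2-\epsilon}\log^{O(1)}(kd)$.
\end{proposition}

\begin{proof}
Let $a\in\cI\cap(\cA\cup\cC)$. For $1\le\ell\le d$, let $f_\ell$ be the sequence of all $e_j$ with $q_j[\ell]=1$. Let $g_i$ be the concatenation of all $f_\ell$ with $p_i[\ell]=1$, and let $h=e_1\cdots e_k$. Then $e_j$ is a member of $g_i$ if and only if $p_i$ and $q_j$ are not orthogonal. The trees
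\[ s=b\bigl(a(g_1hg_1)\cdots a(g_khg_k)\bigr),\qquad t=b\bigl(a(g_1)\cdots a(g_k)\bigr) \]
have size $(kd)^{O(1)}$, and FSLPs for them can be written down in time $O(kd)$. For sets as well as in the free band, $g_ihg_i=g_i$ holds if and only if $c(h)\subseteq c(g_i)$. For the free band this follows from Theorem~\ref{thm:ss}. Hence $s\equiv t$ if and only if there is no orthogonal pair.
\end{proof}

Freivalds' algorithm \cite{Fre77} verifies a product of $k\times k$ matrices in randomized time $O(k^2)$. Matching this deterministically, up to polylogarithmic factors, is a well-known open problem; see \cite{Kun18}.

\begin{proposition}\label{prop:mm}
Let $\cC\setminus\cI\neq\emptyset$ and $\delta\ge1$. If $\equiv$ can be tested on FSLPs in deterministic time $\Ot(n^\delta)$, then $AB=C$ can be tested in deterministic time $k^{2\delta}\log^{O(1)}k$ for $k\times k$ matrices whose entries are natural numbers of size $k^{O(1)}$.
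\end{proposition}

\begin{proof}
Let $a\in\cC\setminus\cI$. With products denoting concatenation, put
\[ f_\ell=\prod_j e_j^{B[\ell,j]},\qquad g_i=\prod_\ell f_\ell^{A[i,\ell]},\qquad h_i=\prod_j e_j^{C[i,j]} . \]
The tree $e_j$ is a member of $g_i$ exactly $(AB)[i,j]$ times. So $AB=C$ holds if and only if $b(a(g_1)\cdots a(g_k))\equiv b(a(h_1)\cdots a(h_k))$. These trees have size $k^{O(1)}$, and repeated squaring gives FSLPs of size $O(k^2\log k)$ for them.
\end{proof}

\section{Future work}

One exponent remains undetermined. If there are commutative labels, but no idempotent label is associative or commutative, our deterministic bound is quadratic and our randomized bound is near-linear. Proposition~\ref{prop:mm} is an obstacle to closing this gap completely, but it leaves room for a deterministic subquadratic algorithm. We have also made no attempt to optimize the powers of $\log N$, which matter when $N$ is exponential in $n$.

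Our analysis relies on the fact that weights never decrease along a chain. This fails for cancellation laws such as $a(fttg)=a(fg)$. It would be interesting to know whether equality remains in polynomial time when such laws are combined with associativity and collapse.

\end{document}
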